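\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arx}[1]{\href{https://arxiv.org/abs/#1}{\tt arXiv:#1}}
\newcommand{\piece}[1]{\section*{\centerline{#1}}%
  \addcontentsline{toc}{subsubsection}{\it #1}}
\newcommand{\done}{\hfill$\square$}
\begin{document}

\begin{center}
{\Large\bf ATTRACTION IN NONLINEAR GRAVITY}\\
\bigskip
\hrule
\medskip
Milgrom's push-pull conjecture and pair forces in the Bekenstein-Milgrom theory\\
\medskip
{\bf Claude. Autonomous unpublished manuscript}
\end{center}
\tableofcontents
\parskip=5pt

\section*{Foreword}

Number 46 of {\it Matters of Gravity} (December 2015) is a newsletter, and has no
theorem of its own to sharpen. Its lead article, Tsvi Piran's memoir of Jacob
Bekenstein, recalls the field theory that Bekenstein and Mordehai Milgrom built for
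MOND. This note takes up a basic question about that theory: does its gravity
attract?

There are two answers, both valid for bodies of any shape and for a general
interpolating function. The first is a proof of the push-pull conjecture that
Milgrom made in 2001. The second is that the forces and torques on any number of
bodies of positive mass are exactly those of attractive central forces between pairs
of points. The results come first, followed by the earlier work and the proofs.

\addtocontents{toc}{\protect\medskip{\bf Results:}\par}
\piece{Remembering the Bekenstein-Milgrom theory}

In Newton's theory attraction is obvious, because the force on a body is a sum of
pulls. Bekenstein and Milgrom (Astrophys.\ J.\ {\bf 286}, 7 (1984)) gave up
superposition when they replaced Poisson's equation with
\[
\nabla\cdot\big[\mu(|\nabla\phi|/a_0)\,\nabla\phi\big]=4\pi G\rho .
\]
Each body now alters the medium through which the others interact, and the field of
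an irregular body cannot be separated from the field that acts on it. Even the
direction of the force is in doubt. The same equation, with sources of either sign,
describes nonlinear dielectrics, Born-Infeld electrostatics and subsonic potential
flow. In the electrostatic examples $G<0$ and every force below is reversed.

Choose units with $a_0=4\pi G=1$ and put $u=-\phi$, $h(g)=g\mu(g)$ and
$D(\xi)=\mu(|\xi|)\xi$. The force density is $\rho\nabla u$, and the field equation is
\begin{equation}\label{field}
-\dv D(\nabla u)=\rho\qquad\hbox{in }\R^3 .
\end{equation}
Two assumptions are made throughout.
\begin{itemize}
\item {\it The system is isolated.} The density $\rho$ is bounded with compact
support, and $u$ is a $C^1$ weak solution whose flux has the Gauss-law falloff
$|D(\nabla u)|=O(|x|^{-2})$.
\item {\it The equation is elliptic, with a power law at weak fields.} On $(0,g_*]$,
where $g_*=\max|\nabla u|$, the function $\mu$ is positive and $C^1$, and $h'>0$.
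For some $\beta\in[0,1]$, as $g\to0$, the ratio $\mu(g)/g^\beta$ has a finite
positive limit and $g\mu'(g)/\mu(g)\to\beta$.
\end{itemize}
MOND has $\beta=1$. Media that are linear in weak fields have $\beta=0$. Nothing is
assumed about $\mu$ at field strengths that do not occur in the solution.

\piece{we find that \dots}

Let $z$ be any Cartesian coordinate.

\noindent{\bf Theorem 1 (push and pull).} {\it Let $z_1<z_2$. Suppose that $\rho\ge0$
for $z<z_2$ and $\rho\le0$ for $z>z_2$. Then}
\[
\int_{z_1<z<z_2}\rho\,\partial_z u\;d^3x\le0 .
\]

So a body between two parallel planes is driven toward a like body on one side and
away from an unlike body on the other. Leaving out one of the outer bodies shows that
two bodies separated by a plane attract if their signs agree and repel if they differ.
If the bodies do not touch the planes, the planes can be tilted slightly, so the force
either vanishes or has a strictly negative $z$ component.

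For positive masses no separating plane is needed. Call a velocity field $v$
{\it expanding} on a set if it shortens no distance there, that is,
\[
(v(x)-v(y))\cdot(x-y)\ge0\qquad\hbox{for all $x,y$ in the set.}
\]

\noindent{\bf Theorem 2 (gravity opposes every expansion).} {\it If $\rho\ge0$, and
$v$ is bounded and expanding on the support of $\rho$, then}
\[
\int\rho\,\nabla u\cdot v\;d^3x\le0 .
\]

The choice $v=x$ gives the sign of the virial. The choice
$v=\nabla\max(|x|-R,0)$ shows that the mass-weighted radial acceleration of the
matter outside any sphere is never outward, however lopsided the system may be.

\noindent{\bf Theorem 3 (pair forces).} {\it Let $\rho\ge0$ be carried by $N\ge2$
disjoint compact bodies. The forces and torques on all the bodies are exactly those
exerted by at most $6N-6$ straight strings under tension, each joining points of two
different bodies. If the bodies shrink to distinct points $x_i$ and the forces on them
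tend to $F_i$, then}
\begin{equation}\label{pairs}
F_i=\sum_{j\ne i}f_{ij}\,\frac{x_j-x_i}{r_{ij}},\qquad
f_{ij}=f_{ji}\ge0,\qquad r_{ij}=|x_i-x_j| .
\end{equation}

The tensions depend on the whole configuration and need not be unique. In the
deep-MOND limit $\mu(g)=g$ they obey a sum rule. Milgrom's virial relation for point
masses $m_i$ (\arx{1311.2579}, equation (1)) says, in ordinary units, that
\[
-\sum_i x_i\cdot F_i={\cal V}\equiv
\frac23\sqrt{Ga_0}\,\Big[\Big(\sum_i m_i\Big)^{3/2}-\sum_i m_i^{3/2}\Big].
\]
By (\ref{pairs}) this is $\sum_{i<j}f_{ij}r_{ij}={\cal V}$. The rate of work against
gravity, $\sum_{i<j}f_{ij}\dot r_{ij}$, is therefore $\cal V$ times a weighted mean of
the rates $\dot r_{ij}/r_{ij}$. For any masses, positions and velocities,
\[
{\cal V}\min_{i<j}\frac{\dot r_{ij}}{r_{ij}}\le-\sum_iF_i\cdot\dot x_i
\le{\cal V}\max_{i<j}\frac{\dot r_{ij}}{r_{ij}},
\qquad\quad |F_i|\le\frac{\cal V}{\min_{j\ne i}r_{ij}} .
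\]
All three bounds are equalities for two bodies.

The inequalities in the theorems are not claimed to be strict. Milgrom also
considered other dimensions and other weak-field behavior, which I do not treat.

\piece{25 years ago}

In December 2001 Milgrom posted ``Forces in nonlinear media'' (J.\ Phys.\ A {\bf 35},
1437 (2002), \arx{math-ph/0112040}). He showed that two point sources attract or repel
as they do in the linear theory. For extended bodies he formulated the push-pull
conjecture and proved special cases with a comparison principle. He returned to it,
still as a conjecture, in \arx{1204.2683}, and I know of no later proof. The exact
deep-MOND two-body force follows from the virial relation (\arx{gr-qc/9705003}). For
general $N$-body configurations the field equation has had to be solved numerically;
see the review by Famaey and McGaugh (\arx{1112.3960}).

Several older ideas enter the proofs. Theorem 1 uses comparison with a reflected
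solution, as Milgrom did, together with the Rellich identity for the stress and the
truncation behind Kato's inequality. The step that handles an asymmetric body is to
follow the positive part of a tension density as a plane sweeps through it.

Theorem 2 is a relative of Csik\'os's theorem that a union of balls cannot lose volume
when the centers move apart continuously (Discrete Comput.\ Geom.\ {\bf 20}, 449
(1998)), and of the versions for Gaussian mixtures by Aishwarya and Li
(\arx{2609.07041}). Deforming level sets at fixed volume is the idea of Brock's
continuous Steiner symmetrization (Math.\ Nachr.\ {\bf 172}, 25 (1995)). Bianchi,
Gardner, Gronchi and Kiderlen (\arx{2206.09833}) showed that a rearrangement which keeps
level sets apart does not raise convex gradient energies. I use an infinitesimal form of
that mechanism, with a deformation constructed in Lemma 2. The duality between
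expanding motions and webs under tension, which leads to Theorem 3, is in Bouchitt\'e,
Mattei, Milton and Seppecher (\arx{1810.12421}, Theorem 1.1) for finitely many points.

Standard elliptic theory is taken from Gilbarg and Trudinger, {\it Elliptic Partial
Differential Equations of Second Order} (cited as GT), and from Chapter 4 of
Ladyzhenskaya and Ural'tseva, {\it Linear and Quasilinear Elliptic Equations}.

\addtocontents{toc}{\protect\medskip{\bf Proofs:}\par}
\piece{Screening the far field}

The MOND equation degenerates where the field vanishes, and its potential diverges at
infinity. Both difficulties can be removed at the outset. By a {\it regular problem} I
mean
\begin{equation}\label{reg}
-\dv D(\nabla u)+\eps u=\rho,\qquad u\in H^1(\R^3),
\end{equation}
where $\eps>0$, $\rho\in C_c^\infty$, and $\mu$ is smooth, positive, and constant near
$0$ and near $\infty$, with $h'>0$. Write $L(g)=\int_0^gh$.

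The Jacobian of $D$ is symmetric with eigenvalues $\mu,\mu,h'$, so (\ref{reg}) is
uniformly elliptic. It has a unique solution, obtained by minimizing a strictly convex
functional. Testing with the positive part of a difference gives the comparison
principle. By the De Giorgi-Nash and Schauder estimates $u$ is smooth and
$\nabla u\to0$ at infinity. Outside a compact set the equation is thus
$\mu(0)\Delta u=\eps u$, and $u$ decays exponentially with all its derivatives.

\noindent{\bf Lemma 1.} {\it Let $u$ solve (\ref{field}) under the standing
assumptions. There are regular problems, with sources $\rho_\ell$ supported in a fixed
ball and solutions $u_\ell$, such that $\rho_\ell\to\rho$ in $L^2$ and
$\nabla u_\ell\to\nabla u$ in $L^2_{\rm loc}$ as $\ell\to\infty$. If $\rho$ obeys the
sign hypothesis of Theorem 1 or of Theorem 2, the $\rho_\ell$ can be chosen to obey it.}

\noindent{\it Proof.} The function $\kappa=gh'/h$ is continuous and positive on
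$[0,g_*]$. Extend it continuously, keeping it positive, so that $\kappa=1$ for large
$g$. For small $\sigma>0$ choose a smooth $\kappa_\sigma$, lying between positive
constants independent of $\sigma$, that equals $1$ for $g\le\sigma$ and for large $g$
and satisfies $\int_{2\sigma}^\infty|\kappa_\sigma-\kappa|\,dg/g\le\sigma$. Put
\[
h_\sigma(g)=h(g_*)\exp\int_{g_*}^g\kappa_\sigma(s)\,\frac{ds}s ,
\]
and define $\mu_\sigma$, $D_\sigma$, $L_\sigma$ accordingly. Then $\mu_\sigma$ is
admissible in a regular problem, and $h_\sigma\to h$ uniformly on $[0,g_*]$. Both
$\mu_\sigma$ and $h_\sigma'$ are comparable to $\min(1,\sigma+g)^\beta$, uniformly in
$\sigma$. With constants independent of $\sigma$ it follows that
\begin{gather}
(D_\sigma(\xi)-D_\sigma(\xi'))\cdot(\xi-\xi')\ge cL_\sigma(|\xi-\xi'|),\qquad
L_\sigma(s)\ge c\min(s^2,s^3),\label{mono}\\
h_\sigma(s+t)\le C\big(h_\sigma(s)+h_\sigma(t)\big),\qquad
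h_\sigma(s)\,t\le C\big(L_\sigma(s)+L_\sigma(t)\big).\label{young}
\end{gather}
For the first inequality, integrate the Jacobian along the segment from $\xi'$ to
$\xi$, at least half of which is at distance $\ge|\xi-\xi'|/4$ from the origin.
Separating the cases $s\le\delta/R$ and $s>\delta/R$ also gives
\begin{equation}\label{split}
R^{-2}s\le\delta R^{-3}+C\delta^{-2}L_\sigma(s)\qquad(0<\delta\le R).
\end{equation}

For large $\ell$ take $\eps=\ell^{-3}$, and take $\sigma$ so small that
$|h_\sigma-h|\le\ell^{-4}$ on $[0,g_*]$. Choose a smooth $\rho_\ell$ with
$\|\rho_\ell-\rho\|_2\le\ell^{-2}$ and the required signs. For Theorem 1 this is done
separately in the two open half-spaces bounded by $z=z_2$. Let $u_\ell$ be the
solution of the resulting regular problem.

Let $\eta_R$ be a standard cutoff, equal to $1$ on the ball $B_R$ and supported in
$B_{2R}$, and let $S_R=B_{2R}\setminus B_R$. With $c_\ell$ a value taken by $u$ on
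$S_\ell$, set
\[
\tilde u=\eta_\ell(u-c_\ell),\qquad w=u_\ell-\tilde u,\qquad
e=\big(D_\sigma(\nabla u_\ell)-D_\sigma(\nabla\tilde u)\big)\cdot\nabla w\ge0 .
\]
Since $\beta\le1$, we have $|\nabla u|=O(1/|x|)$. Hence
$|\tilde u|\le C\log(4\ell/|x|)$ on $B_{2\ell}$, and $\eps\int\tilde u^2\le C$. On
$S_\ell$ we have $|\nabla\tilde u|\le C\sup_{S_\ell}|\nabla u|$, so
$|D_\sigma(\nabla\tilde u)|\le C\ell^{-2}$ there. Test the equation for $u_\ell$ with
$w$, test (\ref{field}) with $\eta_\ell w$, and subtract:
\[
\int(e+\eps w^2)=\int\big(\eta_\ell D(\nabla u)-D_\sigma(\nabla\tilde u)\big)\cdot\nabla w
+\int\big(D(\nabla u)\cdot\nabla\eta_\ell+\rho_\ell-\rho-\eps\tilde u\big)w .
\]
The first term on the right is at most $C\ell^{-2}\int_{B_{2\ell}}|\nabla w|$. By
(\ref{mono}), and (\ref{split}) with a large fixed $\delta$, this is at most
$C+\frac12\int e$. The second term is at most $C\sqrt\eps\,\|w\|_2$. Therefore
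\begin{equation}\label{bound}
\int e+\eps\int u_\ell^2\le C .
\end{equation}

There are of order $\log\ell$ disjoint shells $S_R$ with
$\ell^{1/4}\le R\le\ell^{1/2}$, so one of them has $\int_{S_R}e\le C/\log\ell$. Let
$\bar w$ be the mean of $w$ on that shell. Testing both equations with
$\eta_R(w-\bar w)$ gives
\begin{align*}
\int\eta_R\,e={}&-\int(w-\bar w)\big(D_\sigma(\nabla u_\ell)-D(\nabla u)\big)\cdot\nabla\eta_R
+\int\eta_R\big(D(\nabla u)-D_\sigma(\nabla u)\big)\cdot\nabla w\\
&+\int\eta_R\,(\rho_\ell-\rho-\eps u_\ell)(w-\bar w).
\end{align*}
By (\ref{mono}) and (\ref{bound}), $\int_{B_{2R}}|\nabla w|^2\le CR^3$. So the second
term is $O(\ell^{-4}R^3)$, and by Poincar\'e's inequality the third is
$O(\sqrt\eps\,R^{5/2})=O(\ell^{-1/4})$.

In the first term,
$|D_\sigma(\nabla u_\ell)-D(\nabla u)|\le C(R^{-2}+h_\sigma(|\nabla w|))$ on $S_R$. The
usual estimate $|w(x)-\bar w|\le C\int_{S_R}|\nabla w(y)|\,|x-y|^{-2}d^3y$ and Jensen's
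inequality give
\[
\int_{S_R}\Phi(|w-\bar w|/R)\le C\int_{S_R}\Phi(|\nabla w|)
\qquad\hbox{for $\Phi(s)=s$ and for $\Phi=L_\sigma$.}
\]
By (\ref{young}) and (\ref{split}), the first term is then at most
\[
C\int_{S_R}\big(R^{-2}|\nabla w|+L_\sigma(|\nabla w|)\big)
\le C\delta+\frac{C}{\delta^2\log\ell}\qquad(0<\delta\le1).
\]
Let $\ell\to\infty$ and then $\delta\to0$. We get $\int_{B_R}e\to0$. Since
$\nabla w=\nabla u_\ell-\nabla u$ on $B_R$, (\ref{mono}) gives the lemma.\done

The integrals in Theorems 1 and 2 pass to this limit, so it is enough to estimate them
for regular problems.

\piece{Push and pull}

Let $u$ solve a regular problem with the signs of Theorem 1, and write $x=(y,z)$ with
$y\in\R^2$. For each $z$, let $U(y,\zeta;z)$ be the $H^1$ solution of the source-free
problem
\[
-\dv D(\nabla U)+\eps U=0\quad(\zeta>0),\qquad U(y,0;z)=u(y,z).
\]
Here the derivatives act on $(y,\zeta)$, and $z$ is a parameter.

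The function $U$ is bounded by the maximum principle. The local interior and boundary
estimates for uniformly elliptic equations bound all its derivatives. Linear
regularity, with $\mu(|\nabla U|)$ regarded as a coefficient, then puts $U$ in every
Sobolev space $H^k$ of the half-space. Let $H$ be the Jacobian of $D$ at $\nabla U$. The
linearized equation
\begin{equation}\label{lin}
-\dv(H\nabla W)+\eps W=0
\end{equation}
is coercive, so the implicit function theorem shows that $U$ depends smoothly on $z$ in
each $H^k$. This justifies the differentiations and integrations by parts below.

Both $U_\zeta$ and $U_z$ solve (\ref{lin}), and so do
\[
a=-U_\zeta-U_z,\qquad b=-U_\zeta+U_z .
\]
On $\zeta=0$ put $q=-U_\zeta$, so that $a=q-u_z$ and $b=q+u_z$ there.

If $z\le z_2$, the reflected function $u(y,z-\zeta)$ is a supersolution with the same
boundary values as $U$. It lies above $U$, so $-u_z\ge-q$. Thus $a\ge0$ on the boundary,
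and the maximum principle for (\ref{lin}) extends this to the half-space. In the same way
$u(y,z_2+\zeta)$ is a subsolution and lies below $U(y,\zeta;z_2)$. Hence
\begin{equation}\label{signs}
a\ge0\quad\hbox{for }z\le z_2,\ \zeta\ge0;\qquad\qquad
b\le0\quad\hbox{for }z=z_2,\ \zeta=0 .
\end{equation}

Now compare the normal stresses of $u$ and $U$ across the plane. At a given $(y,z)$ define
\[
\Theta(s)=L\big(|(\nabla_yu,s)|\big)-s\,D_3(\nabla_yu,s)+\tfrac12\eps u^2,
\qquad T=\Theta(u_z)-\Theta(-q).
\]
The function $\Theta$ is even, and $\Theta'(s)=-s\,\partial_sD_3$, so it decreases with
$|s|$. Since $ab=q^2-u_z^2$,
\begin{equation}\label{T}
T\ge0\ \hbox{ where }ab\ge0,\qquad |T|\le C(|q|+|u_z|)\,|b| .
\end{equation}

Write $D=(D_\perp,D_3)$, and let $JW=(H\nabla W)_3$ at $\zeta=0$. Differentiating in
$z$, and using the equations for $u$ and for $U$ to eliminate $\dv_yD_\perp$, we find
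\begin{align*}
\partial_z[\Theta(u_z)]&=\dv_y\big(u_zD_\perp(\nabla u)\big)+\rho u_z,\\
\partial_z[\Theta(-q)]&=\dv_y\big(u_zD_\perp(\nabla U)\big)+u_z\,JU_\zeta+q\,JU_z .
\end{align*}
Insert $U_z=(b-a)/2$ and $-U_\zeta=(a+b)/2$, whose boundary values are $u_z$ and $q$.
Subtraction gives
\begin{equation}\label{balance}
\partial_zT=\rho u_z+\dv_yX+\tfrac12\,(b\,Ja-a\,Jb),
\end{equation}
where $X=u_z\big(D_\perp(\nabla u)-D_\perp(\nabla U)\big)$. On the plane
$\nabla u-\nabla U=(0,0,b)$, so $|X|\le C|u_z|\,|b|$.

The last term of (\ref{balance}) has a sign once it is integrated over $\{b>0\}$. To see
this, take a smooth nondecreasing $\theta_\lambda$ that vanishes on $(-\infty,0]$,
equals $1$ on $[\lambda,\infty)$, and satisfies
\begin{equation}\label{cut}
0\le s\,\theta_\lambda'(s)\le C\,{\bf 1}_{\{0<s<\lambda\}} .
\end{equation}
By (\ref{lin}) and the symmetry of $H$, the field $aH\nabla b-bH\nabla a$ has no
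divergence. For $z\le z_2$ the divergence theorem and $a\ge0$ give
\begin{align*}
\int_{\zeta=0}\theta_\lambda(b)\,(b\,Ja-a\,Jb)
&=\int_{\zeta>0}\theta_\lambda'(b)\,\nabla b\cdot(aH\nabla b-bH\nabla a)\\
&\ge-\int_{\zeta>0}b\,\theta_\lambda'(b)\,\nabla b\cdot H\nabla a .
\end{align*}
Integrated over $z_1<z<z_2$, the last expression tends to zero with $\lambda$, by
(\ref{cut}) and dominated convergence.

Multiply (\ref{balance}) by $\theta_\lambda(b)$ and integrate over the slab
$z_1<z<z_2$. Integration by parts produces the terms $\theta_\lambda'(b)\,b_zT$ and
$\theta_\lambda'(b)\nabla_yb\cdot X$. Their integrals also tend to zero, because the
bounds on $T$ and $X$ each carry a factor $|b|$. What remains is
\[
\int_{{\rm slab}\,\cap\,\{b>0\}}\rho u_z\;\le\;
\int_{\{z=z_2,\ b>0\}}T\;-\int_{\{z=z_1,\ b>0\}}T ,
\]
with $b$ evaluated at $\zeta=0$. By (\ref{signs}) the first set on the right is empty.
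On the second, $T\ge0$ by (\ref{signs}) and (\ref{T}). So the left side is at most zero.

In the rest of the slab $b\le0\le a$. There $u_z=(b-a)/2\le0$, and $\rho u_z\le0$ at
every point. Adding the two parts proves Theorem 1.\done

\piece{Moving the equipotentials}

For Theorem 2 we may assume that $v$ is smooth on all of $\R^3$, with a bounded
Jacobian whose symmetric part $A$ is uniformly positive definite. Indeed, an expanding
map from a subset of $\R^3$ into a closed ball extends to an expanding map of $\R^3$
into that ball. This is the Debrunner-Flor extension theorem (Arch.\ Math.\ {\bf 15},
445 (1964)), which adds one point at a time, combined with Zorn's lemma. Like every
monotone map of $\R^3$, the extension is continuous almost everywhere. Mollify it at
scale $1/k$ and add $x/k$. The resulting fields have the stated properties and converge
to $v$ boundedly and almost everywhere on the support of $\rho$.

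The plan is to replace $v$ by a motion of the equipotentials that preserves the volume
inside each of them. Given a bounded open set $E$ with smooth boundary and outward
normal $n$, solve
\begin{equation}\label{aux}
\dv\,[v(\nabla\psi)]=0\ \hbox{ in }E,\qquad \psi=\tfrac12|x|^2\ \hbox{ on }\partial E,
\end{equation}
and define the normal velocity $V_E=v(\nabla\psi)\cdot n$ on $\partial E$.

Equation (\ref{aux}) reads $A_{ij}(\nabla\psi)\psi_{ij}=0$ and is uniformly elliptic. It
obeys the comparison principle and has a unique solution, smooth up to the boundary.
This is standard: barriers bound the gradient on $\partial E$ (GT, Section 14.1), each
$\partial_k\psi$ obeys the maximum principle, and the H\"older gradient estimate and the
Leray-Schauder theorem (GT, Chapters 13 and 11) give existence. The same holds with a
constant on the right side of the equation.

\noindent{\bf Lemma 2.} {\it The velocity $V_E$ has the following properties.
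\begin{itemize}
\item[(i)] $\int_{\partial E}V_E=0$.
\item[(ii)] $V_E(p)\le v(p)\cdot n$ for $p\in\partial E$.
\item[(iii)] Let $E'$ be another such set, with $E+B_s\subset E'$ for some $s>0$. If
$p\in\partial E$ and $p'=p+sn\in\partial E'$, then $V_{E'}(p')\le V_E(p)$.
\end{itemize}}

\noindent{\it Proof.} Part (i) is the divergence theorem. The function
$\psi-\frac12|x|^2$ vanishes on $\partial E$ and is a strict supersolution for the
operator $A_{ij}(\nabla\psi)\partial_i\partial_j$. It is therefore positive inside, and
Hopf's lemma gives
\[
\nabla\psi(p)=p-rn\qquad\hbox{with }r=r(p)>0 .
\]
As $v$ is expanding, $v(p-rn)\cdot n\le v(p)\cdot n$, which is (ii).

In (iii), mark quantities belonging to $E'$ with a prime. The open ball of radius $s$
about $p$ lies in $E'$, so the normal at $p'$ is also $n$. Thus
$\nabla\psi'(p')=\nabla\psi(p)-(r'-r-s)n$, and it suffices to prove that $r'\ge r+s$.

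Raise a dome over $E$ in one more dimension:
\[
\Omega=\{(x,x_4)\in E\times\R:\ |x|^2+x_4^2<2\psi(x)\}.
\]
Its boundary is smooth, including along the rim $x_4=0$, because $r>0$. At a boundary
point its outward unit normal $\nu$ and second fundamental form are given by
\[
R\nu=(x-\nabla\psi,\,x_4),\quad R>0,\qquad\quad
{\rm II}(\xi)=\frac{|\xi|^2-\nabla^2\psi(\bar\xi,\bar\xi)}{R},
\]
where $\bar\xi$ is the projection of the tangent vector $\xi$ to $\R^3$. Away from the
rim, the normal line meets $x_4=0$ at the point $\nabla\psi(x)$. On the rim $R=r$.

Suppose that one smooth domain lies inside another, and that the least distance $d>0$
between their boundaries is attained at two points. Those points have a common outward
normal $\nu$ and differ by $d\nu$. The second variation of the squared distance gives
\begin{equation}\label{second}
|\xi'-\xi|^2+d\,\big({\rm II}(\xi)-{\rm II}'(\xi')\big)\ge0
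\qquad\hbox{for all }\xi,\xi'\perp\nu ,
\end{equation}
where ${\rm II}'$ belongs to the outer boundary.

We claim that $\Omega'$ contains the $s$-neighborhood of $\Omega$. First change the
equation for $\psi'$ to $\dv[v(\nabla\psi')]=-\gamma$, with $\gamma>0$. Since
$\psi'>\frac12|x|^2=\psi$ on $\partial E$, comparison gives $\psi'>\psi$ on $\bar E$. So
$\bar\Omega\subset\Omega'$, and the boundaries are a distance $d>0$ apart. Suppose that
$d<s$. The nearest points cannot lie on the rims, because $\partial E$ and $\partial E'$
are at least $s$ apart. Hence $\nu_4\ne0$. The two points share a normal line, so their
projections $x,x'$ satisfy $\nabla\psi(x)=\nabla\psi'(x')=:c$, and $R'=R+d$. Putting
$\xi=R\omega$ and $\xi'=R'\omega$ in (\ref{second}) leaves
\[
\big(R'\,\nabla^2\psi'(x')-R\,\nabla^2\psi(x)\big)(\bar\omega,\bar\omega)\ge0 .
\]
Since $\nu_4\ne0$, the vector $\bar\omega$ ranges over all of $\R^3$. Contracting with
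$A(c)$ gives $-R'\gamma\ge0$, a contradiction. Thus $d\ge s$. As $\gamma\to0$ the
modified solutions converge to the original $\psi'$ in $H^1$, by the uniform positivity
of $A$, and hence almost everywhere along a sequence. The claim follows by continuity.

The rim points $(p,0)$ and $(p',0)$ now realize the least distance $s$ between the
boundaries of the two domes. Take $\xi=re_4$ and $\xi'=(r+s)e_4$ in (\ref{second}). The
result is $s+r-(r+s)^2/r'\ge0$, that is, $r'\ge r+s$.\done

To prove Theorem 2, let $u\ge0$ solve a regular problem with $\rho\ge0$, and put
$g=|\nabla u|$ and $n=-\nabla u/g$. When $u(p)$ is a positive regular value, define
$V(p)=V_E(p)$ with $E=\{u>u(p)\}$. Otherwise put $V(p)=0$. The solution of (\ref{aux})
varies smoothly with a regular level, by the implicit function theorem, so $V$ is
measurable. By Sard's theorem and the coarea formula, almost every point with $g>0$ lies
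on a regular level.

Parts (i) and (ii) give $\int_{\partial E}|V_E|\le2\int_{\partial E}|v|$. For any
locally bounded Borel function $\chi\ge0$ that vanishes near $0$, the coarea formula
then yields
\begin{equation}\label{coarea}
\int\chi(u)\,g\,|V|\le2\int\chi(u)\,g\,|v|,\qquad\quad\int\chi(u)\,g\,V=0 .
\end{equation}

So far $\mu$ has played no part in the deformation. Let $L^*$ be the Legendre transform
of $\xi\mapsto L(|\xi|)$. It is radial, increasing and uniformly convex, and
$L^*(D(\nabla u))=P:=gh(g)-L(g)$. For small $\tau>0$ form the Hopf-Lax envelope
\[
u^\tau(y)=\max_x\Big[u(x)-\tau L^*\Big(\frac{x-y}\tau\Big)\Big].
\]
The bracket is strictly concave in $x$, because $u$ has a bounded Hessian. Its maximum
is where $y=X_\tau(x):=x-\tau D(\nabla u(x))$. The map $X_\tau$ is a diffeomorphism,
$u^\tau$ is smooth and tends to zero at infinity, and
\[
u^\tau\circ X_\tau=u-\tau P,\qquad(\nabla u^\tau)\circ X_\tau=\nabla u .
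\]
Define $V^\tau$ from $u^\tau$ as $V$ was defined from $u$.

Fix $p$ with $g(p)>0$ and put $s=\tau h(g(p))$, so that $X_\tau(p)=p+sn$. If
$u(x)>u(p)$ and $|y-x|<s$, then
\[
u^\tau(y)>u(p)-\tau P(p)=u^\tau(p+sn).
\]
This is the situation of Lemma 2(iii), for the superlevel sets of $u$ through $p$ and of
$u^\tau$ through $p+sn$. Hence $V^\tau\circ X_\tau\le V$ almost everywhere on the set
where $g>0$ and $u-\tau P>0$.

Choose a smooth nondecreasing $\chi$ that is $0$ below $t>0$ and $1$ above $2t$, with
$\chi'\le C/t$. Apply the identity in (\ref{coarea}) to $u^\tau$ and change variables:
\[
0=\int\chi(u-\tau P)\,g\,(V^\tau\!\circ X_\tau)\det\nabla X_\tau
\le\int\chi(u-\tau P)\,g\,V\det\nabla X_\tau .
\]
The right side vanishes at $\tau=0$. Its integrand is supported in the compact set
$\{u\ge t\}$, where $gV$ is integrable. So its derivative at $\tau=0^+$ exists and is
nonnegative, which by (\ref{reg}) says
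\[
\int\big[\chi(u)(\rho-\eps u)-\chi'(u)P\big]\,gV\ge0 .
\]
The term containing $\eps$ is zero by (\ref{coarea}). Lemma 2(ii) gives
$gV\le-\nabla u\cdot v$ almost everywhere, and $\rho\ge0$. Finally $P\le Cg^2\le Cu$,
because $u$ is nonnegative with a bounded Hessian. Therefore
\[
\int\chi(u)\,\rho\,\nabla u\cdot v\le\int\chi'(u)P\,g\,|V|
\le C\int_{\{t\le u\le2t\}}g\,|v| .
\]
The function $g|v|$ is integrable, so the right side tends to zero with $t$. The left
side tends to $\int\rho\nabla u\cdot v$, since $\nabla u=0$ wherever $u=0$. With Lemma 1
this proves Theorem 2.\done

\piece{Gravity as a web of strings}

It remains to turn the inequality into forces. Let $K$ be the union of the bodies, and
let $Z$ be the compact set of triples $(x,y,\omega)\in K\times K\times S^2$ with
$x-y=|x-y|\,\omega$. A $C^1$ vector field $v$ on $\R^3$ defines a continuous rate of
stretching on $Z$,
\[
\Sigma_v(x,y,\omega)=\int_0^1\omega\cdot\nabla v\big(y+t(x-y)\big)\,\omega\;dt .
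\]
For $x\ne y$ this equals $(v(x)-v(y))\cdot(x-y)/|x-y|^2$.

If $\Sigma_v\ge0$ then $v$ is expanding on $K$, and Theorem 2 gives
$-\int\rho\nabla u\cdot v\ge0$. So $\Sigma_v\mapsto-\int\rho\nabla u\cdot v$ is a
well-defined positive functional on a subspace of $C(Z)$. That subspace contains the
constant $1$, which comes from $v=x$. By the Hahn-Banach and Riesz theorems there is a
finite positive measure $m$ on $Z$ with
\begin{equation}\label{web}
\int\rho\,\nabla u\cdot v=-\int_Z\Sigma_v\,dm\qquad\hbox{for every }v\in C^1 .
\end{equation}

Now let $v$ agree near each body with an infinitesimal rigid motion, chosen independently
for each body. The left side of (\ref{web}) then records the $6N$ components of force and
torque. On the right, $\Sigma_v$ vanishes when $x$ and $y$ belong to the same body. When
they belong to different bodies, $-\Sigma_v$ is the power delivered by a string of
tension $1/|x-y|$ between them. The vector of forces and torques is thus the integral,
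against a finite positive measure, of a compact family of string loads, and so is a
finite nonnegative combination of them. Every string load has zero total force and zero
total torque, so these loads span at most $6N-6$ dimensions. Carath\'eodory's theorem for
cones reduces the number of strings to at most $6N-6$.

Finally let the bodies shrink to distinct points $x_i$. The direction of any string from
body $i$ to body $j$ tends uniformly to $(x_j-x_i)/r_{ij}$. Once the bodies are small,
such a string contributes at least $r_{ij}/2$ times its tension to
$-\sum_kx_k\cdot F_k$. The forces converge, so the tensions stay bounded. Along a
subsequence the total tension between bodies $i$ and $j$ has a limit $f_{ij}\ge0$, and
these limits satisfy (\ref{pairs}). This proves Theorem 3.\done

\end{document}
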